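\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\sgn{{\rm sgn}\,}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}
\newtheorem{co}[thr]{Corollary}
\begin{document}
\title[Symplectic Forms on Simply Connected $4$-Manifolds]
{Symplectic Forms on Simply Connected $4$-Manifolds: \\
NP-Hardness of the Existence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\baselineskip 16pt

\noindent {\bf Abstract.} We prove that it is NP-hard to decide whether a closed,
simply connected, smooth $4$-manifold, given by a triangulation, carries a symplectic
form. This holds already for manifolds homeomorphic to elliptic surfaces. We also prove
that counting the canonical classes of the symplectic forms is \#P-hard, and that it is
NP-hard to decide whether a given torus is lagrangian for some symplectic form.

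\section{Introduction and statement of the results}
Let $X$ be a closed, simply connected, smooth $4$-manifold. Such a manifold is
determined by a finite amount of data, namely a triangulation, so that the following two
questions can be read as decision problems:
\vspace*{6pt}

\noindent (P1) Given $X$, is there a symplectic form on $X$?

\noindent (P2) Given $X$, known to carry symplectic forms, and an embedded torus
$L \subset X$, is there a symplectic form for which $L$ is lagrangian?
\vspace*{6pt}

The first of these is the existence problem of symplectic topology (see \cite[2.5]{Sa}),
in the dimension where its answer is known to depend on the smooth structure. One would
like to have a criterion that settles it, and that can be checked efficiently on a given
manifold.

Much is known on both sides of the question. Taubes showed in \cite{T1}, \cite{T2} that,
when $b^{+}>1$, a symplectic form singles out a vertex of the Newton polytope of the
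Seiberg-Witten polynomial, and that the coefficient of this vertex is $\pm 1$.
Fintushel and Stern (\cite{FS1}) combined this with knot surgery to obtain infinitely
many smooth structures on the elliptic surface $E(n)$ with no symplectic form: it is
enough to use knots whose Alexander polynomial is not monic. Fibered knots, on the other
hand, give symplectic manifolds. For links there can be several fibered faces, and
McMullen and Taubes (\cite{McMT}) used them to produce inequivalent symplectic forms on
a single manifold; Smith (\cite{Sm}) obtained many such forms by choosing signs on
several tori. In one class of manifolds that are not simply connected there is a
complete answer. Friedl and Vidussi proved in \cite{FV} that $S^{1} \times M$ is
symplectic exactly when the closed $3$-manifold $M$ fibers over the circle, and Baroni
has recently shown that this last condition is in NP (\cite{B}).

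Lower bounds are a different matter. In dimension three, NP-hard problems are known,
starting with the knot genus problem of Agol, Hass and Thurston (\cite{AHT}). In
dimension four, the classical source of difficulty is the fundamental group, which is
absent here. I do not know of any earlier lower bound for (P1) or (P2).

The purpose of this paper is to show that an efficient criterion does not exist, unless
${\rm P}={\rm NP}$. For a list $w=(w_{1},\dots,w_{k})$ of positive integers, $k \geq 2$,
written in binary, let $c(w)$ be the number of $\sigma \in \{\pm 1\}^{k}$ such that
$\sum \sigma_{i}w_{i}=0$. To decide whether $c(w)>0$ is the NP-complete problem
{\sc Partition}.

\begin{thr} \label{main} There is a polynomial time algorithm that associates to $w$ a
triangulated smooth $4$-manifold $X_{w}$, homeomorphic to $E(k+1)$, such that the
canonical classes of the symplectic forms on $X_{w}$ are exactly $2c(w)$ in number.
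In particular $X_{w}$ is symplectic if and only if $c(w)>0$, and {\rm (P1)} is NP-hard.
\end{thr}

Each $X_{w}$ is homeomorphic to a K\"ahler surface, so the difficulty lies entirely in
the smooth structure. Since the computation of $c(w)$ is \#P-complete, we obtain the
following.

\begin{co} \label{count} It is \#P-hard to compute the number of canonical classes of
symplectic forms on a closed, simply connected $4$-manifold. Moreover, unless
${\rm NP}={\rm coNP}$, the absence of symplectic forms on such manifolds cannot always
be established by certificates that are verifiable in time polynomial in the size of the
triangulation. \end{co}

A variant of the construction deals with the second question.

\begin{thr} \label{lagr} There is a polynomial time algorithm that associates to $w$ a
triangulated smooth $4$-manifold $X'_{w}$, homeomorphic to $E(k+1)$ and admitting
symplectic forms, and a torus $L \subset X'_{w}$, such that $L$ is lagrangian for some
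symplectic form if and only if $c(w)>0$. Hence {\rm (P2)} is NP-hard. \end{thr}

Here is the plan of the proof. We use a two-bridge link of linking number $\pm 1$, whose
Newton polygon is a square. Two opposite vertices have coefficient $1$, and correspond
to fibered faces; the other two have coefficient $2$. The product of the link exterior
with a circle has the homology of $T^{3} \times [0,1]$, so it can be inserted along a
$3$-torus of $E(n)$ without changing the homeomorphism type. The insertion imposes on
the class of a symplectic form exactly one inequality $\omega(A)\,\omega(B)>0$, where
$A$ and $B$ are two classes on the $3$-torus. As the gluing is only required to lie in
$GL_{3}(\Z)$, and need not respect the circle factor, $(A,B)$ can be any primitive pair.
Three insertions confine the ratio between the areas of a rim torus and of the elliptic
fiber to two short intervals, located near $\pm u$ for any integer $u \geq 3$ of our
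choice. The rim tori of $E(n)$ add up to zero, and this relation becomes the equation
$\sum \sigma_{i}w_{i}=0$. Finally, unipotent elements of $SL_{3}(\Z)$ are short words in
the generators, so the gluings can be triangulated with few simplices.

Two limitations should be stated. The second Betti number of $X_{w}$ grows with $k$,
and nothing is claimed for a single homeomorphism type. Also, our results are lower
bounds only: they do not say whether (P1) is decidable.

\section{Preliminaries} \label{prel}
We collect here the conventions and the known results on which the proof relies.

By a triangulation of a smooth manifold we mean a finite simplicial complex that
triangulates it smoothly; its size is the number of simplices. In dimension four the
complex determines the manifold up to diffeomorphism. In (P2) the torus is given as a
subcomplex. For the NP-completeness of {\sc Partition} see \cite{K}, and for its
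counting version see \cite{Si}.

Let $T=\R^{3}/\Z^{3}$, with coordinates $\theta_{1},\theta_{2},\theta_{3}$, and let
$e_{1},e_{2},e_{3}$ be the corresponding basis of $H_{1}(T)$. Homology has integer
coefficients unless otherwise stated. The lattice
$\Lambda=H_{2}(T)=\bigwedge^{2}H_{1}(T)$ has the basis
\[ F=e_{1} \wedge e_{2}, \qquad R=e_{1} \wedge e_{3}, \qquad S=e_{2} \wedge e_{3}. \]
We identify linear functionals on $\Lambda$ with constant $2$-forms on $T$. A pair of
elements of $\Lambda$ is {\it primitive} if it extends to a basis.

Let $Z$ be the complement of an open tubular neighborhood of a regular fiber in $E(1)$.
It is simply connected, it contains spheres of self-intersection $-2$, and every
orientation preserving diffeomorphism of $\partial Z$ extends over $Z$ (see
\cite[Section 8.3]{GS}). Let $P_{n}$ be the sphere with $n$ open disks removed, and
$V=T^{2} \times P_{n}$. We identify the boundary components $T_{1},\dots,T_{n}$ of $V$
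with $T$, using $\theta_{1},\theta_{2}$ on $T^{2}$ and the coordinate $\theta_{3}$ on
the oriented boundary circles of $P_{n}$. The group $H_{2}(V)$ is generated by the fiber
class $F$ and by the images $R_{i},S_{i}$ of $R,S \in H_{2}(T_{i})$, with the relations
\begin{equation} \label{rim} \sum_{i=1}^{n} R_{i}=0, \qquad \sum_{i=1}^{n} S_{i}=0.
\end{equation}
Attaching a copy of $Z$ to each $T_{i}$ gives $E(n)$, for any choice of the orientation
reversing gluing maps.

By Poincar\'e duality we regard the Seiberg-Witten polynomial of a closed, simply
connected $4$-manifold $X$ with $b^{+}>1$ as an element $SW_{X}$ of the group ring
$\Z[H_{2}(X)]$, written multiplicatively. Its overall sign will not matter. For instance
$SW_{E(n)}=(F-F^{-1})^{n-2}$. If $f \neq 0$ is in the group ring and
$\omega \in H^{2}(X,\R)$, let $f^{\omega}$ be the sum of the terms of $f$ on which
$\omega$ takes its largest value. The group ring is a domain, so
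$(fg)^{\omega}=f^{\omega}g^{\omega}$.

\begin{thr}[Taubes \cite{T1}, \cite{T2}] \label{taubes} If $b^{+}(X)>1$ and $\omega$ is
a symplectic form inducing the orientation of $X$, with canonical class $K_{\omega}$,
then $SW_{X} \neq 0$ and $(SW_{X})^{\omega}$ is the single term $K_{\omega}$, with
coefficient $\pm 1$. \end{thr}

Next, let $W$ be a compact oriented $4$-manifold bounded by $3$-tori, and let
$\varpi \in H^{2}(W,\R)$ be nonzero on each of them. Then there is a relative invariant
$SW_{W}$, a formal series in $H^{2}(W,\partial W)=H_{2}(W)$, which is the usual
polynomial when $W$ is closed and $b^{+}>1$. We need two of its properties.

\begin{thr} \label{product} {\rm (a) (Taubes \cite[Theorem 1.1]{T3})} Assume that
$b^{+}(W) \geq 1$, and that a $3$-torus on which $\varpi$ is nonzero cuts $W$ into
$W_{1}$ and $W_{2}$. Then $SW_{W}=\pm SW_{W_{1}} \cdot SW_{W_{2}}$, where the factors
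are pushed forward to $H_{2}(W)$.

\noindent {\rm (b) (Meng-Taubes \cite{MT}; see also \cite{FS1}, \cite{McMT})} Let $Y$ be
the exterior of a $2$-component link in $S^{3}$, with symmetrized Alexander polynomial
$\Delta(x,y)$. Then $SW_{S^{1} \times Y}=\pm \Delta(a^{2},b^{2})$, where $a$ and $b$ are
the products of $S^{1}$ with the two meridians. \end{thr}

Finally, we will use symplectic gluing along hypersurfaces (see \cite{McW}): {\it if an
orientation reversing diffeomorphism between boundary components of two symplectic
$4$-manifolds matches the pullbacks of the two forms, then the forms fit together to a
symplectic form on the union.} Indeed, denote by $\eta$ the common pullback, and choose
a $1$-form $\lambda$ with $\lambda \wedge \eta>0$ for the boundary orientation of the
first manifold. By the coisotropic neighborhood theorem both collars carry the form
$\eta+d(s\lambda)$, with $s \leq 0$ on the first and $s \geq 0$ on the second.

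\section{Construction of the link} \label{link}
Let $G$ be the two-bridge link with Schubert parameters $(46,17)$, and let $Y$ be its
exterior. The link is alternating and nonsplit, and its two components are unknotted.
Its group has the presentation (see \cite[Chapter 12]{BZ})
\[ \pi_{1}(Y)=\langle x,y \mid xv=vx \rangle, \qquad
v=y^{\epsilon_{1}}x^{\epsilon_{2}}y^{\epsilon_{3}} \cdots x^{\epsilon_{44}}
y^{\epsilon_{45}}, \qquad \epsilon_{j}=(-1)^{\lfloor 17j/46 \rfloor}, \]
where $x$ and $y$ are meridians. We orient $G$ accordingly.

\begin{pr} \label{gadget} The link $G$ has the following properties.

\noindent {\rm (1)} Its symmetrized Alexander polynomial is, up to sign,
\begin{equation} \label{alex} \Delta(x,y)=(xy+x^{-1}y^{-1})+2(xy^{-1}+x^{-1}y)
-3(x+x^{-1}+y+y^{-1})+5. \end{equation}

\noindent {\rm (2)} The inclusion of either boundary torus in $Y$ is an isomorphism in
homology, and its image normally generates $\pi_{1}(Y)$.

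\noindent {\rm (3)} Every $\alpha \in H^{1}(Y,\Q)$ with $\alpha(x)\,\alpha(y)>0$ is a
multiple of the class of a fibration of $Y$ over $S^{1}$. \end{pr}
\noindent {\bf Proof:} The Fox derivative of the relator with respect to $y$ abelianizes
to $(x-1)\,\partial v/\partial y$. So the Alexander polynomial is, up to a unit,
\[ \frac{\partial v}{\partial y}=\sum_{j \ {\rm odd}} \epsilon_{j}\,
x^{\epsilon_{2}+\epsilon_{4}+\dots+\epsilon_{j-1}}\,
y^{\epsilon_{1}+\epsilon_{3}+\dots+\epsilon_{j-2}+(\epsilon_{j}-1)/2}. \]
The signs $\epsilon_{j}$ start with $+$, and come in alternating runs of lengths
\[ 2,3,3,2,3,3,2,3,3,3,2,3,3,2,3,3,2. \]
Collecting the $23$ terms we find
\[ \frac{\partial v}{\partial y}=(2-3x+x^{2})+(-3+5x-3x^{2})\,y^{-1}
+(1-3x+2x^{2})\,y^{-2}=xy^{-1}\Delta(x,y), \]
and this gives (1).

The linking number is $\pm\Delta(1,1)=\pm 1$. Hence the meridian and the longitude of
either component form a basis of $H_{1}(Y)$, while either boundary torus generates
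$H_{2}(Y)=\Z$. If we kill the meridian of one component we obtain the infinite cyclic
group of the other one. This group is generated by the longitude of the first component,
again because the linking number is $\pm 1$. This proves (2).

The polynomial $\Delta(t,t)=t^{2}-6t+9-6t^{-1}+t^{-2}$ is monic. By Murasugi's criterion
for alternating links (\cite{M}), the class with $\alpha(x)=\alpha(y)=1$ is fibered.
For a nonsplit alternating link, the dual Thurston polytope is twice the Newton polytope
of the Alexander polynomial (\cite{OS}). In our case the Newton polytope is
$[-1,1]^{2}$, so the Thurston norm is $2|\alpha(x)|+2|\alpha(y)|$, and the open cones on
the faces of its unit ball are the four open quadrants. By Thurston's theorem on fibered
faces (\cite{Th}), all rational classes in the positive quadrant, and therefore in the
negative one, are fibered. {\it Q.e.d.}
\vspace*{6pt}

We now turn $G$ into a family of cobordisms from $T$ to itself. Put
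$N=S^{1} \times Y$, and let $t$ be the circle factor. Each boundary component of $N$ is a
linear $3$-torus, and its inclusion is an isomorphism in homology. We identify in this
way $H_{2}(N)$ with $\bigwedge^{2}H_{1}(N)$. The classes $a=t \wedge x$ and
$b=t \wedge y$ form a primitive pair.

Let $(A,B)$ be a primitive pair in $\Lambda$. In suitable bases the homomorphism
$\bigwedge^{2}:GL_{3}(\Z) \rightarrow SL_{3}(\Z)$ is
$g \mapsto \det(g)\,(g^{-1})^{\rm T}$. It is onto, and $g$ and $-g$ have the same image
and opposite determinants. We can therefore find an isomorphism
$\phi:H_{1}(N) \rightarrow H_{1}(T)$, with either orientation behavior, such that
\[ \textstyle (\bigwedge^{2}\phi)(a)=A, \qquad (\bigwedge^{2}\phi)(b)=B. \]
Identify each boundary component of $N$ with $T$ by the linear diffeomorphism that
induces $\phi$. Both inclusions of $T$ then induce the same isomorphism on $H^{1}$, hence
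on all cohomology. As the two boundary components add up to zero in $H_{3}(N)$, one
identification preserves the orientation and the other reverses it. The result is an
oriented cobordism $N(A,B)$ from $T$ to $T$.

Since $T$ is aspherical, $\phi$ is induced by a map $N \rightarrow T$ that agrees with
our identifications on the boundary. We thus have a map
\begin{equation} \label{collapse} N(A,B) \longrightarrow T \times [0,1] \end{equation}
which is the identity on the boundary and an isomorphism in homology, and which sends
$a$ and $b$ to $A$ and $B$.

\section{Construction of the homotopy elliptic surfaces} \label{manifold}
Fix $n \geq 3$, and let $\cP=(\cP_{1},\dots,\cP_{n})$, where each $\cP_{i}$ is a finite,
possibly empty, list of primitive pairs in $\Lambda$. We define $X(\cP)$ by cutting
$E(n)$ along each $T_{i}$ and inserting, one after the other, the cobordisms $N(A,B)$
with $(A,B) \in \cP_{i}$. Thus $X(\cP)$ consists of $V$ and of $n$ {\it arms}, each of
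which is a chain of copies of $N$ that ends with a copy of $Z$. The entries of a pair in
$\cP_{i}$ will be regarded as classes of $V$, and of $X(\cP)$, through the inclusion of
$T_{i}$. We write $(A_{j},B_{j})$, $j \in J$, for the collection of all these pairs.

\begin{pr} \label{homeo} The manifold $X=X(\cP)$ is homeomorphic to $E(n)$, and each map
$H_{2}(T_{i}) \rightarrow H_{2}(X)$ is injective. \end{pr}
\noindent {\bf Proof:} By Proposition \ref{gadget}(2), the group $\pi_{1}(N)$ is normally
generated by either boundary component. Starting from $Z$ and applying van Kampen's
theorem repeatedly, we see that each arm is simply connected. Any $n-1$ of the tori
$T_{i}$ normally generate $\pi_{1}(V)$. So both sides of each $T_{i}$ are simply
connected, and so is $X$. The maps of Equation \ref{collapse} assemble to a map
$X \rightarrow E(n)$ of degree one, which is an isomorphism in homology by the
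Mayer-Vietoris sequence. The two manifolds have then the same intersection form, and
they are homeomorphic by Freedman's theorem (\cite{F}).

If $W$ is either side of $T_{i}$, we have $H_{3}(W,T_{i})=H^{1}(W)=0$, so that
$H_{2}(T_{i})$ injects in $H_{2}(W)$. Suppose that $A \in H_{2}(T_{i})$ vanishes in $X$.
By the Mayer-Vietoris sequence there is $A' \in H_{2}(T_{i})$ that equals $A$ on one
side and zero on the other. It follows that $A=A'=0$. {\it Q.e.d.}

\begin{pr} \label{swpol} The Seiberg-Witten polynomial of $X=X(\cP)$ is
\begin{equation} \label{sw} SW_{X}=\pm (F-F^{-1})^{n-2} \prod_{j \in J}
\Delta(A_{j}^{2},B_{j}^{2}). \end{equation} \end{pr}
\noindent {\bf Proof:} We argue by induction on the number of pairs, starting from
$E(n)$. Let $X$ be obtained from $X_{0}=W_{1} \cup_{T} W_{2}$ by inserting $N(A,B)$,
where $W_{1}$ contains $V$. Identify the homology of $X$ and of $X_{0}$ through the map
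of Equation \ref{collapse}, and choose $\varpi$ with $\varpi(F) \neq 0$. This class is
nonzero on all the $3$-tori involved. Note that $W_{1}$ has the intersection form of the
complement of a fiber in $E(n-1)$, so $b^{+}(W_{1})=2n-4>0$. Theorem \ref{product} gives
\[ SW_{X}=\pm SW_{W_{1} \cup N} \cdot SW_{W_{2}}
=\pm SW_{W_{1}} \cdot \Delta(A^{2},B^{2}) \cdot SW_{W_{2}}
=\pm \Delta(A^{2},B^{2}) \cdot SW_{X_{0}}, \]
as required. {\it Q.e.d.}

\section{The symplectic classes} \label{classes}
We say that a linear functional $\ell:H_{2}(V) \rightarrow \R$ is {\it admissible} for
$\cP$ if
\[ \ell(F) \neq 0 \qquad \mbox{and} \qquad \ell(A_{j})\,\ell(B_{j})>0 \quad
\mbox{for all } j \in J. \]
In this section we show that admissibility is necessary and, for rational functionals,
sufficient for $\ell$ to come from a symplectic form on $X=X(\cP)$.

\begin{lm} \label{necessary} Let $\omega$ be a symplectic form on $X$. Then the
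restriction of its class to $H_{2}(V)$ is admissible. Two symplectic forms have the same
canonical class if and only if they take values of the same sign on $F$ and on each
$B_{j}$. \end{lm}
\noindent {\bf Proof:} With its orientation reversed, $X$ has $b^{+}>1$ and contains a
sphere of self-intersection $+2$, so its Seiberg-Witten polynomial vanishes
(\cite{FS2}). Hence $\omega$ induces the given orientation. By Theorem \ref{taubes},
$(SW_{X})^{\omega}$ is a unit of the group ring. So $f^{\omega}$ is a unit, i.e., a
monomial with coefficient $\pm 1$, for each factor $f$ in Equation \ref{sw}. For
$f=F-F^{-1}$, which is present because $n \geq 3$, this means that $\omega(F) \neq 0$.

Consider $f=\Delta(A_{j}^{2},B_{j}^{2})$. The classes $A_{j}$ and $B_{j}$ are linearly
independent in $H_{2}(X)$ by Proposition \ref{homeo}, so the nine terms of Equation
\ref{alex} remain distinct. If $\omega$ vanishes on $A_{j}$ or on $B_{j}$, then
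$f^{\omega}$ has at least three terms. If $\omega(A_{j})\,\omega(B_{j})<0$, it is a
monomial with coefficient $2$. We conclude that $\omega(A_{j})\,\omega(B_{j})>0$, and
that $f^{\omega}=(A_{j}B_{j})^{\pm 2}$. In additive notation,
\begin{equation} \label{canon} K_{\omega}=(n-2)\,\sgn\omega(F) \cdot F
+2\sum_{j \in J} \sgn\omega(B_{j}) \cdot (A_{j}+B_{j}). \end{equation}
Thus the signs determine the canonical class. Conversely, $\omega$ is positive on each
summand of Equation \ref{canon}. If a symplectic form $\omega'$ has at least one sign
different from those of $\omega$, then $\omega(K_{\omega}-K_{\omega'})>0$, and the two
canonical classes are distinct. {\it Q.e.d.}

\begin{lm} \label{sufficient} Let $\ell:H_{2}(V) \rightarrow \Q$ be admissible, and let
$\ell_{i}$ be its restriction to $H_{2}(T_{i})=\Lambda$. Then $X$ has a symplectic form
whose pullback to each $T_{i}$ is the constant form $\ell_{i}$. \end{lm}
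\noindent {\bf Proof:} We will construct on each piece of $X$ a symplectic form, inducing
its orientation, whose pullback to every boundary torus belonging to the $i$-th arm is
$\ell_{i}$. These forms can then be glued, as recalled in Section \ref{prel}.

We begin with $V$. By Equation \ref{rim} there are closed $1$-forms $\beta$ and $\beta'$
on $P_{n}$ whose pullbacks to the $i$-th boundary circle are $\ell(R_{i})\,d\theta_{3}$
and $\ell(S_{i})\,d\theta_{3}$. Let $\Omega$ be a positive area form on $P_{n}$, and put
$h=\ell(F)$. The closed form
\[ \omega_{V}=h\,d\theta_{1} \wedge d\theta_{2}+d\theta_{1} \wedge \beta
+d\theta_{2} \wedge \beta'+\kappa h\,\Omega \]
has the required boundary values. Its square is
$2\,d\theta_{1} \wedge d\theta_{2} \wedge (\kappa h^{2}\Omega-\beta \wedge \beta')$,
which is positive when the constant $\kappa$ is large.

Next, consider a piece $N(A,B)$ of the $i$-th arm. Through Equation \ref{collapse},
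$\ell_{i}$ defines a class of $N$, which we write as $[dt] \cup \alpha+\gamma$ with
$\alpha \in H^{1}(Y,\Q)$ and $\gamma \in H^{2}(Y,\Q)$. We have
$\alpha(x)\,\alpha(y)=\ell_{i}(A)\,\ell_{i}(B)>0$. By Proposition \ref{gadget}(3),
$\alpha$ is represented by a multiple of the pullback of the angular form under a
fibration $Y \rightarrow S^{1}$. A fibration of a $2$-torus over the circle is isotopic
to a linear one, so we may assume that this representative, still called $\alpha$, is
constant on $\partial Y$. We also represent $\gamma$ by a closed form that is constant
on $\partial Y$. Choose a monodromy that preserves an area form of the fiber. The area
form then defines a closed $2$-form $\mu$ on $Y$, whose pullback to $\partial Y$ is
zero, and such that $\alpha \wedge \mu$ vanishes nowhere. Fix its sign so that
$dt \wedge \alpha \wedge \mu>0$. Following Thurston, we set
\[ \omega_{N}=dt \wedge \alpha+\gamma+\kappa\mu. \]
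Its square is $2\,dt \wedge \alpha \wedge (\gamma+\kappa\mu)$, which is positive for
large $\kappa$. The pullback of $\omega_{N}$ to either boundary component is constant
and lies in the class $\ell_{i}$, so it equals $\ell_{i}$.

It remains to treat $Z$. A regular fiber of $E(1)$ is a symplectic torus with trivial
normal bundle. Removing a standard neighborhood, we obtain a symplectic form on $Z$ whose
pullback to $\partial Z=T$ is a positive multiple of $d\theta_{1} \wedge d\theta_{2}$.
Now $\ell_{i}$ is rational and nonzero, and $SL_{3}(\Z)$ acts transitively on primitive
integral constant $2$-forms. So an orientation preserving linear diffeomorphism of $T$
pulls $d\theta_{1} \wedge d\theta_{2}$ back to a positive multiple of $\ell_{i}$. This
diffeomorphism extends over $Z$. We pull back the symplectic form by the extension, and
rescale it. {\it Q.e.d.}

\section{Proof of the main theorem} \label{proof}
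We have to choose the lists $\cP_{i}$, and then to triangulate the resulting manifold.
For an integer $u \geq 3$, put $p=u-1$ and $q=u+1$, and let $\cP(u)$ consist of the
three pairs
\begin{equation} \label{pairs} (S,\ F-S), \qquad (S+R-pF,\ R+pF), \qquad
(qF-R-S,\ R+qF). \end{equation}
They are primitive: the first is completed to a basis by $R$, the other two by $F$.
For a functional $\ell$ on $\Lambda$ with $\ell(F) \neq 0$, write $r=\ell(R)/\ell(F)$ and
$s=\ell(S)/\ell(F)$. The conditions $\ell(A)\,\ell(B)>0$ for the three pairs become
\begin{equation} \label{ineq} 0<s<1, \qquad (r+s-p)(r+p)>0, \qquad (q-r-s)(r+q)>0.
\end{equation}

\begin{lm} \label{window} {\rm (a)} If $(r,s)$ satisfies the inequalities {\rm
(\ref{ineq})}, then $r+q>0$ and $|r-\sigma u|<2$, where $\sigma=\sgn(r+p)$.

\noindent {\rm (b)} The inequalities hold for $s=1/4$ and $r=\sigma u-\eta$, for any
$\sigma=\pm 1$ and $0 \leq \eta \leq 1/2$; in this case $\sgn(r+p)=\sigma$. \end{lm}
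\noindent {\bf Proof:} When $0<s<1$, the second inequality says that $r<-p$ or $r>p-s$,
and the third one says that $-q<r<q-s$. Together, they say that $r$ lies in one of the
intervals
\[ (-u-1,\ -u+1), \qquad (u-1-s,\ u+1-s). \]
The number $r+p$ is negative on the first interval and positive on the second. Both
claims follow. {\it Q.e.d.}
\vspace*{6pt}

Given $w=(w_{1},\dots,w_{k})$, let $n=k+1$ and $u_{i}=(2k+1)w_{i}$, and take
$\cP_{i}=\cP(u_{i})$ for $1 \leq i \leq k$. We define $X'_{w}=X(\cP)$ by leaving
$\cP_{n}$ empty, and $X_{w}=X(\cP)$ by letting $\cP_{n}$ consist of the single pair
$(R,F-R)$. In both cases we write $r_{i}=\ell(R_{i})/\ell(F)$ and
$s_{i}=\ell(S_{i})/\ell(F)$. By Equation \ref{rim}, a functional with $\ell(F)=1$ is the
same as a choice of numbers $r_{i},s_{i}$ with $\sum r_{i}=\sum s_{i}=0$. The additional
pair in $X_{w}$ imposes the condition $0<r_{n}<1$.

\begin{lm} \label{size} Triangulations of $X_{w}$ and $X'_{w}$ can be computed in time
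polynomial in the binary length of $w$. The linear torus
$L=\{\theta_{2}=0\} \subset T_{n}$ can be taken to be a subcomplex. \end{lm}
\noindent {\bf Proof:} Let $g_{ij}(m)$ be the elementary $3 \times 3$ matrix with entry
$m$ in position $(i,j)$, and let $\Gamma$ be the finite set that consists of the matrices
$g_{ij}(\pm 1)$ and of the signed permutation matrices. This set generates $GL_{3}(\Z)$.

We first claim that $g_{ij}(m)$ can be written, in polynomial time, as a word in
$\Gamma$ of length polynomial in $\log|m|$. (This is a weak form of the distortion
phenomenon of \cite{LMR}.) Suppose that $|m| \leq M^{2}$, where $M=2^{2^{d-1}}$, and
write $m=m_{1}M+m_{2}$ with $|m_{1}|,|m_{2}| \leq M$. If $l$ is the third index, then
\[ g_{ij}(m)=g_{il}(m_{1})\,g_{lj}(M)\,g_{il}(-m_{1})\,g_{lj}(-M)\,g_{ij}(m_{2}). \]
By induction on $d$ we obtain a word of length at most $2 \cdot 5^{d}$ whenever
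$|m| \leq 2^{2^{d}}$. This proves the claim.

Fix a smooth triangulation of $T$ that contains $\{\theta_{2}=0\}$ as a subcomplex.
Consider the following finite list of blocks, with fixed linear identifications of their
boundary components with $T$: the manifolds $Z$, $N$ and $T^{2} \times P_{3}$, and the
mapping cylinders of the elements of $\Gamma$. Extend the triangulation of the boundary
to a smooth triangulation of each block (\cite[Theorem 10.6]{Mu}), in such a way that
the boundary is a full subcomplex. These data are chosen once, and do not depend on $w$.

Our manifolds are obtained from $n-2$ copies of $T^{2} \times P_{3}$, at most $3k+1$
copies of $N$ and $n$ copies of $Z$, by gluing along linear maps. Each basis that we used
to complete a pair in Equation \ref{pairs} is obtained from $F,R,S$ by a bounded number
of sign changes, permutations and elementary operations, with coefficients at most
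$2(u+1)$ in absolute value. The same is true for the pair $(R,F-R)$, completed by $S$.
The corresponding $\phi$ is, up to sign and up to fixed changes of basis, the inverse
transpose of the matrix of that basis. So each gluing map is an explicit product of a
bounded number of matrices that either lie in $\Gamma$, or have the form $g_{ij}(m)$ with
$|m| \leq 2(\max u_{i}+1)$. We write it as a word in $\Gamma$ by the claim, and realize
it by the corresponding chain of mapping cylinders. The manifold is now a union of
polynomially many blocks, glued simplicially in an explicit pattern. {\it Q.e.d.}
\vspace*{6pt}

\noindent {\bf Proof of Theorem \ref{main}:} By Proposition \ref{homeo} and Lemma
\ref{size}, only the count of the canonical classes remains. Let $\omega$ be a symplectic
form on $X_{w}$. By Lemma \ref{necessary} its class is admissible. Lemma \ref{window}(a)
provides signs $\sigma_{1},\dots,\sigma_{k}$ with $|r_{i}-\sigma_{i}u_{i}|<2$, and we also
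have $|r_{n}|<1$. Since $\sum_{i=1}^{n}r_{i}=0$,
\begin{equation} \label{sum} (2k+1)\,\Big|\sum_{i=1}^{k}\sigma_{i}w_{i}\Big|
=\Big|\sum_{i=1}^{k}\sigma_{i}u_{i}\Big|<2k+1. \end{equation}
Therefore the integer $\sum \sigma_{i}w_{i}$ is zero.

On the second entry of the middle pair of $\cP(u_{i})$, the sign of $\omega$ is
$\sigma_{i}\,\sgn\omega(F)$. On the second entry of every other pair it is
$\sgn\omega(F)$. By Lemma \ref{necessary}, the canonical class of $\omega$ determines,
and is determined by, the data $(\sgn\omega(F),\sigma)$. So there are at most $2c(w)$
canonical classes.

Conversely, let $\sigma$ satisfy $\sum \sigma_{i}w_{i}=0$. Define $\ell$ by $\ell(F)=1$
and
\[ r_{i}=\sigma_{i}u_{i}-\frac{1}{2k}, \quad s_{i}=\frac{1}{4} \quad (1 \leq i \leq k),
\qquad r_{n}=\frac{1}{2}, \quad s_{n}=-\frac{k}{4}. \]
Both relations in Equation \ref{rim} are respected, and $\ell$ is admissible by Lemma
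\ref{window}(b). Lemma \ref{sufficient} gives a symplectic form $\omega$ with data
$(+1,\sigma)$, and $-\omega$ has data $(-1,\sigma)$. Hence all the $2c(w)$ possibilities
occur. {\it Q.e.d.}
\vspace*{6pt}

Corollary \ref{count} is immediate. For its second part, note that such certificates,
applied to the manifolds $X_{w}$, would place {\sc Partition} in coNP.
\vspace*{6pt}

\noindent {\bf Proof of Theorem \ref{lagr}:} For any $\sigma \in \{\pm 1\}^{k}$, define
$\ell$ by $\ell(F)=1$ and
\[ r_{i}=\sigma_{i}u_{i}, \quad s_{i}=\frac{1}{4} \quad (1 \leq i \leq k), \qquad
r_{n}=-\sum_{i=1}^{k}\sigma_{i}u_{i}, \quad s_{n}=-\frac{k}{4}. \]
As $\cP_{n}$ is empty, $\ell$ is admissible, so $X'_{w}$ is symplectic by Lemma
\ref{sufficient}. The form given by that Lemma is constant on $T_{n}$, and the torus $L$
of Lemma \ref{size} is linear and represents $R_{n}$. If $\sum \sigma_{i}w_{i}=0$, then
$r_{n}=0$ and $L$ is lagrangian.

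Conversely, suppose that $L$ is lagrangian for a symplectic form $\omega$ on $X'_{w}$.
Then $r_{n}=0$. Lemmas \ref{necessary} and \ref{window}(a) provide signs $\sigma_{i}$ for
which Equation \ref{sum} holds, and so $c(w)>0$. Proposition \ref{homeo} and Lemma
\ref{size} supply the remaining assertions. {\it Q.e.d.}

\begin{thebibliography}{McMT}
\bibitem[AHT]{AHT} I. Agol, J. Hass, W. Thurston, {\it The computational complexity of
knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem[B]{B} F. Baroni, {\it Fibredness of 3-manifolds is in NP}, arXiv:2606.23284.
\bibitem[BZ]{BZ} G. Burde, H. Zieschang, {\it Knots}, de Gruyter, 1985.
\bibitem[FS1]{FS1} R. Fintushel, R. Stern, {\it Knots, links, and 4-manifolds}, Invent.
Math. 134 (1998).
\bibitem[FS2]{FS2} R. Fintushel, R. Stern, {\it Immersed spheres in 4-manifolds and the
immersed Thom conjecture}, Turkish J. Math. 19 (1995).
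\bibitem[F]{F} M. Freedman, {\it The topology of four-dimensional manifolds},
J. Differential Geom. 17 (1982).
\bibitem[FV]{FV} S. Friedl, S. Vidussi, {\it Twisted Alexander polynomials detect fibered
3-manifolds}, Ann. of Math. 173 (2011).
\bibitem[GS]{GS} R. Gompf, A. Stipsicz, {\it 4-Manifolds and Kirby Calculus}, Amer. Math.
Soc., 1999.
\bibitem[K]{K} R. Karp, {\it Reducibility among combinatorial problems}, in Complexity of
Computer Computations, Plenum, 1972.
\bibitem[LMR]{LMR} A. Lubotzky, S. Mozes, M. S. Raghunathan, {\it Cyclic subgroups of
exponential growth and metrics on discrete groups}, C. R. Acad. Sci. Paris 317 (1993).
\bibitem[McW]{McW} J. McCarthy, J. Wolfson, {\it Symplectic gluing along hypersurfaces and
resolution of isolated orbifold singularities}, Invent. Math. 119 (1995).
\bibitem[McMT]{McMT} C. McMullen, C. Taubes, {\it 4-manifolds with inequivalent symplectic
forms and 3-manifolds with inequivalent fibrations}, Math. Res. Lett. 6 (1999).
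\bibitem[MT]{MT} G. Meng, C. Taubes, {\it SW = Milnor torsion}, Math. Res. Lett. 3 (1996).
\bibitem[Mu]{Mu} J. Munkres, {\it Elementary Differential Topology}, Princeton University
Press, 1966.
\bibitem[M]{M} K. Murasugi, {\it On a certain subgroup of the group of an alternating
link}, Amer. J. Math. 85 (1963).
\bibitem[OS]{OS} P. Ozsv\'ath, Z. Szab\'o, {\it Link Floer homology and the Thurston
norm}, J. Amer. Math. Soc. 21 (2008).
\bibitem[Sa]{Sa} D. Salamon, {\it Uniqueness of symplectic structures}, arXiv:1211.2940.
\bibitem[Si]{Si} J. Simon, {\it On the difference between one and many}, ICALP 1977,
Lecture Notes in Computer Science 52.
\bibitem[Sm]{Sm} I. Smith, {\it On moduli spaces of symplectic forms}, Math. Res. Lett. 7
(2000).
\bibitem[T1]{T1} C. Taubes, {\it The Seiberg-Witten invariants and symplectic forms},
Math. Res. Lett. 1 (1994).
\bibitem[T2]{T2} C. Taubes, {\it More constraints on symplectic forms from Seiberg-Witten
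invariants}, Math. Res. Lett. 2 (1995).
\bibitem[T3]{T3} C. Taubes, {\it The Seiberg-Witten invariants and 4-manifolds with
essential tori}, Geom. Topol. 5 (2001).
\bibitem[Th]{Th} W. Thurston, {\it A norm for the homology of 3-manifolds}, Mem. Amer.
Math. Soc. 59 (1986), no. 339.
\end{thebibliography}
\end{document}
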